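\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[square]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[The]{Definition}
\newtheorem{Pbm}[The]{Problem}
\newtheorem{Rem}[The]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\delO}{\delta_\Omega}
\newcommand{\delG}{\delta_\Gamma}
\newcommand{\delk}{\delta_k}
\newcommand{\pdt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Free boundary limits of a receptor-ligand model]{A short proof of the free
boundary limits of a coupled bulk-surface receptor-ligand model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
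Elliott, Ranner and Venkataraman showed that a bulk-surface model of receptor-ligand
binding is well posed and that it has three singular limits, each a free boundary
problem on the cell membrane. We give a short proof of these results. One contraction
yields existence and uniqueness, and one argument covers all three limits. No uniform
estimate on time derivatives or time translates is needed, because the balance law
between the two species turns weak convergence in space-time into weak convergence
at fixed times.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the geometry and the equations. Let $D\subset\mathbb{R}^{n+1}$, $n=1,2$,
be a bounded Lipschitz domain and let $\G\subset D$ be a smooth closed hypersurface.
The part of $D$ outside $\G$ is a domain $\Om$, with outer boundary
$\partial_0\Om=\partial D$ and outward unit normal $\nu$. Given $T>0$ and parameters
$\delO,\delG,\delk>0$, we seek non-negative functions $u$ and $w$ with
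\begin{subequations}\label{eq:model}
\begin{align}
\delO\pdt u-\Delta u&=0&&\text{in }\Om\times(0,T),\\
\nabla u\cdot\nu=\pdt w-\delG\Delta_\G w&=-\delk^{-1}uw&&\text{on }\G\times(0,T),\\
u=u_D\quad\text{or}\quad\nabla u\cdot\nu&=0&&\text{on }\partial_0\Om\times(0,T),\\
u(0)=u^0,\quad w(0)&=w^0.
\end{align}
\end{subequations}
Here $u_D$ is a positive constant, and $u^0\in L^\infty(\Om)$ and
$w^0\in L^\infty(\G)$ are non-negative.

In \eqref{eq:model} a ligand of concentration $u$ diffuses around a cell and binds to
receptors of density $w$ on the membrane $\G$. \citet{ERV} proved that the system is
well posed. Guided by measured parameter values, they also justified the three limits
\[
\delk\to0,\qquad \delk=\delG\to0,\qquad \delk=\delG=\delO\to0.
\]
In each of them the reaction is replaced by the constraint $uw=0$ on $\G$, and the
main difficulty is to pass to the limit in this product.

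Our aim is a simpler proof of these results, and it rests on the following
observation. If the bulk and surface equations are tested with the same function
$\eta$ and subtracted, the reaction cancels. After an integration in time, this
expresses
\[
\delO\int_\Om u(t)\eta\dd x-\int_\G w(t)\eta\dd\sigma
\]
through space-time integrals that are linear in $u$ and $w$, so it converges at every
time as soon as $u$ and $w$ converge weakly in space-time. For the purpose of
approximation in $L^2$, a function and its trace can be chosen independently. Hence
$\delO u(t)$ and $w(t)$ converge weakly \emph{each on its own}. The constraint, and
all the strong convergence statements, then follow by dominated convergence.

In \citet{ERV} the limits are taken one at a time, using estimates on time translates
and the compactness criterion of \citet{Simon}. \citet{ACEV} treat a three-species
model on evolving domains, which is not covered here, by estimating difference
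quotients. For a reversible bulk-surface reaction, \citet{HTT} use pairs
$(\eta,\eta|_\G)$ as test functions, as we do, in order to bound a time derivative
and apply the Aubin--Lions lemma. \citet{HT} avoid that lemma for a linear reaction by
an energy method.

Several of our ingredients are borrowed. Cancelling a fast reaction by subtraction is
classical, see \citet{Evans}, and so is integration in time for Stefan problems, see
\citet{Duvaut}. Lemma~\ref{lem:product} is an elementary relative of the product
lemmas of \citet[Lemma~5.1]{PLL} and \citet{Moussa}, and its use of dominated
convergence is familiar from proofs of the Aubin--Lions lemma
\citep[Ch.~1, \S5]{JLL}. The truncation arguments and a priori bounds of
\S\ref{sec:model}, and the monotonicity argument of \S\ref{sec:dyn}, are adapted from
\citet{ERV}.

The results below contain the four main theorems of \citet{ERV}, namely Theorems 4.2,
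5.3, 6.3 and 7.3 of the arXiv version.
\begin{itemize}
\item Theorem~\ref{thm:model} gives existence, uniqueness and pointwise bounds for
\eqref{eq:model}.
\item Theorem~\ref{thm:limit} gives convergence along a subsequence whenever
$(\delO,\delG,\delk)\to(a,d,0)$ with $a,d\ge0$. This includes the three limits above,
and no relation between the rates is required.
\item Theorem~\ref{thm:unique} shows that in the second and third limits the limit
problem has only one solution, so that the whole family converges.
\end{itemize}

\section{Preliminaries}

We treat the two outer boundary conditions together by setting
\begin{align*}
V&=\{\eta\in H^1(\Om):\eta=0\text{ on }\partial_0\Om\},& g&=u_D&&\text{(Dirichlet)},\\
V&=H^1(\Om),& g&=0&&\text{(Neumann)}.
\end{align*}
The $L^2$ inner products are $(\cdot,\cdot)_\Om$ and $(\cdot,\cdot)_\G$, with norms
$\|\cdot\|_\Om$ and $\|\cdot\|_\G$, and $\langle\cdot,\cdot\rangle$ denotes a duality
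pairing. We write $\Om_T=\Om\times(0,T)$, $\G_T=\G\times(0,T)$ and $r_+=\max(r,0)$.

\subsection*{Sobolev spaces}
The following facts are standard \citep[Ch.~1]{Grisvard}. The inclusions
$H^1(\Om)\subset L^2(\Om)$ and $H^1(\G)\subset L^2(\G)$ are compact. The traces on
$\G$ of functions in $H^1(\Om)$ form the space $H^{1/2}(\G)$, which embeds in
$L^4(\G)$ as $n\le2$. Its dual $H^{-1/2}(\G)$ may therefore be normed so that
\begin{equation}\label{eq:dualnorm}
\|h\|_{H^{-1/2}(\G)}=\sup\{(h,\eta)_\G:\|\eta\|_{H^1(\Om)}\le1\}
\qquad\text{for }h\in L^2(\G).
\end{equation}
For each $\eps>0$ there is $c_\eps$ such that
\begin{equation}\label{eq:trace}
\|\eta\|_\G^2\le\eps\|\nabla\eta\|_\Om^2+c_\eps\|\eta\|_\Om^2
\qquad\text{for }\eta\in H^1(\Om).
\end{equation}
In particular, the trace map $H^1(\Om)\to L^2(\G)$ is compact.

We shall test with functions from
\[
\D=\{\eta\in V:\eta|_\G\in C^\infty(\G)\}.
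\]
This space is dense in $V$: if $\eta_m\in C^\infty(\bar\Om)$ tend to $\eta\in V$ in
$H^1(\Om)$, and $\chi$ is a smooth cut-off equal to $1$ near $\G$ and $0$ near
$\partial_0\Om$, then $\chi\eta_m+(1-\chi)\eta\in\D$ tends to $\eta$. Moreover,
\begin{equation}\label{eq:dense}
\{(\eta,\eta|_\G):\eta\in\D\}\quad\text{is dense in }L^2(\Om)\times L^2(\G).
\end{equation}
Indeed, any smooth function on $\G$ is the trace of some $\eta\in\D$. Adding an
element of $C_c^\infty(\Om)$ keeps that trace and brings $\eta$ as close as we wish
to any given element of $L^2(\Om)$.

\subsection*{The linear heat equation}
Let $(X,H)$ be $(V,L^2(\Om))$ or $(H^1(\G),L^2(\G))$, and put
\[
\W(X)=\{y\in L^2(0,T;X):\pdt y\in L^2(0,T;X')\}.
\]
We use the basic variational theory \citep[Ch.~XVIII]{DL}. One has
$\W(X)\subset C([0,T];H)$, and for $y,\zeta\in\W(X)$ and constants $c\ge0$,
\[
\frac{\mathrm d}{\mathrm dt}(y,\zeta)_H
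=\langle\pdt y,\zeta\rangle+\langle\pdt\zeta,y\rangle,\qquad
\frac12\frac{\mathrm d}{\mathrm dt}\|(y-c)_+\|_H^2=\langle\pdt y,(y-c)_+\rangle,
\]
the differentiated functions being absolutely continuous. Given $\kappa>0$,
$y^0\in H$ and $\ell\in L^2(0,T;X')$, there is exactly one $y\in\W(X)$ with
$y(0)=y^0$ and
$\langle\pdt y,\eta\rangle+\kappa(\nabla y,\nabla\eta)_H=\langle\ell,\eta\rangle$
for a.e.\ $t$ and all $\eta\in X$.

\subsection*{Limits of products}
All our strong convergence results come from the next lemma.

\begin{Lem}[Limit of a product]\label{lem:product}
Let $K\colon X\to H$ be a compact linear map between Hilbert spaces. Suppose that
$x_j\wto x$ in $L^2(0,T;X)$, that $(h_j)$ is bounded in $L^\infty(0,T;H)$, and that
$h_j(t)\wto h(t)$ in $H$ for a.e.\ $t$. Then
\[
K^*h_j\to K^*h\ \text{ in }L^2(0,T;X)\qquad\text{and}\qquad
\int_0^T(h_j,Kx_j)_H\dd t\to\int_0^T(h,Kx)_H\dd t.
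\]
\end{Lem}

\begin{proof}
The adjoint $K^*$ is compact, so $K^*h_j(t)\to K^*h(t)$ in $X$ for a.e.\ $t$.
Dominated convergence gives the first claim. The second follows because
$(h_j,Kx_j)_H=(K^*h_j,x_j)_X$ pairs a strongly convergent sequence with a weakly
convergent one.
\end{proof}

\section{The receptor-ligand system}\label{sec:model}

For a given reaction rate $f$ on $\G_T$, consider the two uncoupled linear problems
of finding $u$ and $w$ with $u-g\in\W(V)$, $w\in\W(H^1(\G))$, $u(0)=u^0$, $w(0)=w^0$
and, for a.e.\ $t$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\delO\langle\pdt u,\eta\rangle+(\nabla u,\nabla\eta)_\Om&=-(f,\eta)_\G
&&\text{for all }\eta\in V,\\
\langle\pdt w,\rho\rangle+\delG(\nabla_\G w,\nabla_\G\rho)_\G&=-(f,\rho)_\G
&&\text{for all }\rho\in H^1(\G).
\end{aligned}
\end{equation}

\begin{Defn}[Weak solution of \eqref{eq:model}]
A weak solution is a pair $u,w\ge0$ that solves \eqref{eq:weak} with $f=uw/\delk$.
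(For a.e.\ $t$ both factors lie in $L^4(\G)$, so $f(t)\in L^2(\G)$.)
\end{Defn}

\begin{The}[Well-posedness and pointwise bounds]\label{thm:model}
With either outer boundary condition, \eqref{eq:model} has exactly one weak solution.
It satisfies
\begin{equation}\label{eq:bounds}
0\le u\le A:=\max\bigl(\|u^0\|_{L^\infty(\Om)},g\bigr),\qquad
0\le w\le B:=\|w^0\|_{L^\infty(\G)}.
\end{equation}
\end{The}

\begin{proof}
Suppose that $(u,w)$ solves \eqref{eq:weak} with some $f\ge0$. Testing with
$(u-A)_+$ and $(w-B)_+$ shows that the $L^2$ norms of these functions do not
increase. They vanish initially, so $u\le A$ and $w\le B$. The bound on $u$ passes to
its trace. Thus every weak solution satisfies \eqref{eq:bounds}, and hence solves
\eqref{eq:weak} with $f=F(u,w)$, where
\[
F(r,s)=\delk^{-1}\min(r_+,A)\min(s_+,B).
\]
Conversely, let $(u,w)$ solve \eqref{eq:weak} with $f=F(u,w)$. Then $f\ge0$, so the
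upper bounds hold. Also $f=0$ wherever $u<0$ or $w<0$, so testing with $\min(u,0)$
and $\min(w,0)$ gives $u,w\ge0$. Therefore $f=uw/\delk$ and $(u,w)$ is a weak
solution.

For $f\in L^2(\G_T)$ let $(u_f,w_f)$ be the solution of \eqref{eq:weak}. It remains
to show that the map $\Phi(f)=F(u_f,w_f)$ has exactly one fixed point in $L^2(\G_T)$.
The function $F$ is Lipschitz in each variable with constant $L=\max(A,B)/\delk$.
Choose $\eps>0$ with $2L\eps<1$, then $\lambda\ge1/\eps$ with
$\eps\lambda\delO\ge c_\eps$, and use the equivalent norm
$\|f\|_\lambda^2=\int_0^Te^{-2\lambda t}\|f\|_\G^2\dd t$.

Let $h=f_1-f_2$, $\theta=u_{f_1}-u_{f_2}$ and $\omega=w_{f_1}-w_{f_2}$. We test the
equations for $\theta$ and $\omega$ with $e^{-2\lambda t}\theta$ and
$e^{-2\lambda t}\omega$, integrate in time and drop non-negative terms. With
\eqref{eq:trace} this gives
\begin{align*}
\eps^{-1}\|\theta\|_\lambda^2&\le\int_0^Te^{-2\lambda t}
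\bigl(\|\nabla\theta\|_\Om^2+\lambda\delO\|\theta\|_\Om^2\bigr)\dd t
\le\|h\|_\lambda\|\theta\|_\lambda,\\
\eps^{-1}\|\omega\|_\lambda^2&\le\lambda\|\omega\|_\lambda^2
\le\|h\|_\lambda\|\omega\|_\lambda.
\end{align*}
Hence $\|\Phi(f_1)-\Phi(f_2)\|_\lambda\le2L\eps\|h\|_\lambda$, and Banach's fixed
point theorem applies.
\end{proof}

\begin{Lem}[Uniform estimates]\label{lem:est}
The weak solution of \eqref{eq:model} satisfies
\begin{gather}
\int_0^T(u,w)_\G\dd t\le\delk\|w^0\|_{L^1(\G)},\label{eq:small}\\
\int_0^T\|\nabla u\|_\Om^2\dd t\le\frac{\delO}{2}\|u^0-g\|_\Om^2+g\|w^0\|_{L^1(\G)},
\qquad
\delG\int_0^T\|\nabla_\G w\|_\G^2\dd t\le\frac12\|w^0\|_\G^2.\label{eq:energy}
\end{gather}
\end{Lem}

\begin{proof}
Taking $\rho=1$ in \eqref{eq:weak} and using $w(T)\ge0$ gives \eqref{eq:small}. For
\eqref{eq:energy} take $\eta=u-g$ and $\rho=w$, and use $-(f,w)_\G\le0$,
$-(f,u-g)_\G\le g\,(f,1)_\G$ and \eqref{eq:small}.
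\end{proof}

\section{Fast reaction limit problems ($\delk=0$)}\label{sec:limit}

Let $a,d\ge0$ be the limiting values of $\delO$ and $\delG$. All the limit problems
belong to one family.

\begin{Pbm}[Limit problem]\label{pbm:limit}
Find $u$ and $w$ such that
\begin{align*}
a\pdt u-\Delta u&=0&&\text{in }\Om_T,\\
\pdt w-d\Delta_\G w&=\nabla u\cdot\nu&&\text{on }\G_T,\\
u\ge0,\quad w\ge0,\quad uw&=0&&\text{on }\G_T,
\end{align*}
with the outer boundary condition of \eqref{eq:model}, with $w(0)=w^0$ and, if $a>0$,
with $u(0)=u^0$.
\end{Pbm}

\begin{Defn}[Weak solution of Problem~\ref{pbm:limit}]\label{def:limit}
Let $u-g\in L^2(0,T;V)$ and $w\in L^\infty(0,T;L^2(\G))$, with
$u\in L^\infty(0,T;L^2(\Om))$ if $a>0$ and $w\in L^2(0,T;H^1(\G))$ if $d>0$. The pair
is a weak solution if $u\ge0$, $w\ge0$ and $uw=0$ a.e.\ on $\G_T$, and
\begin{multline}\label{eq:weaklimit}
\int_0^T\Bigl(-a\langle\pdt\zeta,u-g\rangle+(\nabla u,\nabla\zeta)_\Om
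+\langle\pdt(\zeta|_\G),w\rangle-d(\nabla_\G w,\nabla_\G\zeta)_\G\Bigr)\dd t\\
=a(u^0-g,\zeta(0))_\Om-(w^0,\zeta(0))_\G
\end{multline}
for all test functions $\zeta$ of the following kind.
\begin{itemize}
\item If $d>0$: $\zeta\in\W(V)$ and $\zeta|_\G\in\W(H^1(\G))$, both vanishing at
$t=T$.
\item If $d=0$: $\zeta\in H^1(0,T;V)$, with $\zeta(T)=0$ on $\G$ and $a\zeta(T)=0$ in
$\Om$. The pairings are then $L^2$ inner products and the term containing $d$ is
absent.
\end{itemize}
\end{Defn}

In terms of $v=-w$, the cases $a,d>0$, $a>d=0$ and $a=d=0$ give Definitions 5.2, 6.2
and 7.2 of \citet{ERV}, where the constraint is written $v\in\beta(u)$. We subtract
$g$ so that the first pairing is between $V'$ and $V$. The terms in $g$ cancel
whenever $\pdt\zeta\in L^2(\Om_T)$.

\begin{The}[Convergence to the limit problem]\label{thm:limit}
Let $(u_j,w_j)$ be the weak solution of \eqref{eq:model} with
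$(\delO,\delG,\delk)=(a_j,d_j,k_j)$, and suppose that $(a_j,d_j,k_j)\to(a,d,0)$.
Then Problem~\ref{pbm:limit} has a weak solution $(u,w)$, satisfying
\eqref{eq:bounds}, such that along a subsequence:
\begin{enumerate}
\item[(i)] $u_j\wto u$ in $L^2(0,T;H^1(\Om))$, $w_j\wto w$ in $L^2(\G_T)$, and
$w_j\to w$ in $L^2(0,T;H^{-1/2}(\G))$;
\item[(ii)] if $a>0$, then $u_j\to u$ in $L^2(\Om_T)$ and $u_j|_\G\to u|_\G$ in
$L^2(\G_T)$;
\item[(iii)] if $d>0$, then $w_j\wto w$ in $L^2(0,T;H^1(\G))$ and $w_j\to w$ in
$L^2(\G_T)$.
\end{enumerate}
\end{The}

\begin{proof}
By \eqref{eq:bounds} and \eqref{eq:energy} we may pass to a subsequence for which the
weak convergences in (i) and (iii) hold. The limit inherits \eqref{eq:bounds} and the
condition $u-g\in L^2(0,T;V)$.

\emph{Step 1: weak convergence at fixed times.}
Let $\eta\in\D$ and take $\rho=\eta|_\G$ in \eqref{eq:weak}. Subtracting the two
equations and integrating in time gives the balance law
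\begin{equation}\label{eq:balance}
a_j(u_j(t)-u^0,\eta)_\Om-(w_j(t)-w^0,\eta)_\G
=-\int_0^t\Bigl((\nabla u_j,\nabla\eta)_\Om+d_j(w_j,\Delta_\G\eta)_\G\Bigr)\dd s.
\end{equation}
For every $t$ the right-hand side converges, by the weak convergence of $u_j$ and
$w_j$. The pairs $(a_ju_j(t),-w_j(t))$ are bounded in $L^2(\Om)\times L^2(\G)$,
uniformly in $j$ and $t$, so by \eqref{eq:dense} they converge weakly in that space
for every $t$. By dominated convergence, this pointwise limit is also their weak limit
in $L^2(\Om_T)\times L^2(\G_T)$, which is $(au,-w)$. Thus, for a.e.\ $t$,
\begin{equation}\label{eq:fixedtime}
a_ju_j(t)\wto au(t)\ \text{ in }L^2(\Om),\qquad w_j(t)\wto w(t)\ \text{ in }L^2(\G).
\end{equation}

\emph{Step 2: the constraint and strong convergence.}
By \eqref{eq:bounds} and \eqref{eq:fixedtime}, Lemma~\ref{lem:product} applies with
$K\colon H^1(\Om)\to L^2(\G)$ the trace map, $x_j=u_j$ and $h_j=w_j$. Its first
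conclusion is the strong convergence in (i), by \eqref{eq:dualnorm}. Its second,
together with \eqref{eq:small}, gives
\[
\int_0^T(u,w)_\G\dd t=\lim_{j\to\infty}\int_0^T(u_j,w_j)_\G\dd t=0.
\]
Since $u,w\ge0$, we have $uw=0$ a.e.\ on $\G_T$.

If $a>0$, then $u_j(t)\wto u(t)$ for a.e.\ $t$, and the lemma applies with $K$ the
inclusion $H^1(\Om)\subset L^2(\Om)$ and $x_j=h_j=u_j$. It shows that the norms of
$u_j$ in $L^2(\Om_T)$ tend to that of $u$, so $u_j\to u$ strongly in this space. The
traces converge as well, by \eqref{eq:trace} and \eqref{eq:energy}. This proves (ii).
If $d>0$, the same argument with the inclusion $H^1(\G)\subset L^2(\G)$ and
$x_j=h_j=w_j$ proves (iii).

\emph{Step 3: the equation.}
If $d>0$, we test both equations in \eqref{eq:weak} with $\zeta(t)$, subtract, and
integrate by parts in time. The result is \eqref{eq:weaklimit} for
$(u_j,w_j,a_j,d_j)$, and every term passes to the limit by weak convergence.

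If $d=0$, put $z(t)=\int_0^tu\dd s$. From \eqref{eq:balance} and
\eqref{eq:fixedtime}, for a.e.\ $t$,
\begin{equation}\label{eq:integrated}
a(u(t)-u^0,\eta)_\Om-(w(t)-w^0,\eta)_\G+(\nabla z(t),\nabla\eta)_\Om=0
\end{equation}
for all $\eta\in\D$, and so by density for all $\eta\in V$. Choose
$\eta=-\pdt\zeta(t)$, integrate over $(0,T)$, and integrate the last term by parts.
This gives \eqref{eq:weaklimit} up to the term $(\nabla z(T),\nabla\zeta(T))_\Om$. If
$a>0$, that term vanishes because $\zeta(T)=0$. If $a=0$, it vanishes on taking
$\eta=\zeta(T)$ in \eqref{eq:integrated} and letting $t\to T$.
\end{proof}

\section{Limit problems with dynamic boundary condition ($\delk=\delG=0$)}
\label{sec:dyn}

Without surface diffusion, the constraint makes the time-integrated problem monotone.

\begin{The}[Uniqueness of the limit]\label{thm:unique}
Let $d=0$. Suppose that $a>0$, or that $a=0$ and the outer boundary condition is of
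Dirichlet type. Then Problem~\ref{pbm:limit} has exactly one weak solution, and the
convergences of Theorem~\ref{thm:limit} hold for the whole sequence.
\end{The}

\begin{proof}
Existence is part of Theorem~\ref{thm:limit}. Given two weak solutions, let
$\theta=u_1-u_2$, $\omega=w_1-w_2$ and $Z(t)=\int_0^t\theta\dd s$. In
\eqref{eq:weaklimit} take $\zeta(t)=\eta\int_t^T\varphi\dd s$, with $\eta\in V$ and
$\varphi\in C_c^\infty(0,T)$. As $\varphi$ is arbitrary and $V$ is separable, we find
that for a.e.\ $t$
\begin{equation}\label{eq:diff}
a(\theta,\eta)_\Om+(\nabla Z,\nabla\eta)_\Om=(\omega,\eta)_\G
\qquad\text{for all }\eta\in V.
\end{equation}
The choice $\eta=\theta(t)$ and the constraints give
\[
a\|\theta\|_\Om^2+\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla Z\|_\Om^2
=-(w_1,u_2)_\G-(w_2,u_1)_\G\le0.
\]
Since $Z(0)=0$, it follows that $a\theta=0$ and $\nabla Z=0$. Hence $\theta=0$,
directly if $a>0$ and by Poincar\'e's inequality in the Dirichlet case. Now
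\eqref{eq:diff} and the density of the traces in $L^2(\G)$ give $\omega=0$.

Finally, by Theorem~\ref{thm:limit} every subsequence of $(u_j,w_j)$ has a further
subsequence converging to this solution, so the whole sequence converges.
\end{proof}

\begin{Rem}[The case $d>0$]
Uniqueness for Problem~\ref{pbm:limit} with surface diffusion is left open in
\citet[Remark~5.4]{ERV}, and we do not address it. In that case convergence is
asserted along a subsequence, both there and here.
\end{Rem}

\section{Conclusion}

We have recovered the well-posedness of \eqref{eq:model} and its three free boundary
limits, with the data, the solution classes and the modes of convergence of
\citet{ERV}. A contraction for the reaction rate replaces both the nonlinear Galerkin
construction and the separate $L^1$ uniqueness argument. The balance law
\eqref{eq:balance} and Lemma~\ref{lem:product} replace the time-translate estimates,
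the Aubin--Lions--Simon theorem and the three separate passages to the limit. The same
proof also covers the regime $a=0<d$, in which the bulk is quasi-steady and surface
diffusion persists.

\end{document}
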